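\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathscr O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{ntheorem}{Main Theorem}
\newtheorem*{ncorollary}{Corollary}

\begin{document}

\title[A strong Oka principle for surfaces of arbitrary topology]{A strong Oka principle for embeddings\\ of Riemann surfaces of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ritter proved that every continuous map from a disc with finitely many round holes into $\CC\times\CC^*$ is homotopic to a proper holomorphic embedding. We extend this strong Oka principle to all smoothly bounded domains in $\CC$, including infinitely connected ones, and to all tori with one hole. We also show that every open orientable surface has a single complex structure for which the principle holds, that is, one which serves all homotopy classes at once. For discs with finitely many holes, and for surfaces of every finite topological type with suitable complex structures, we prove the principle for the target $\CC^*\times\CC^*$ as well. The main tool is a version of Wold's embedding theorem that allows infinitely many boundary curves.
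\end{abstract}

\maketitle

\section{Introduction}

\noindent Every open Riemann surface embeds properly and holomorphically into $\CC^3$, and it is not known whether $\CC^2$ suffices. Most recent progress rests on a method of Wold \cite{W1,W2}, in which a sequence of automorphisms pushes the boundary of an embedded surface to infinity. With it, Forstneri\v c and Wold showed that the interior of a compact bordered Riemann surface embeds properly into $\CC^2$ as soon as the bordered surface embeds \cite{FW1}. They also embedded every planar domain with countably many boundary components, none of them a point \cite{FW2}. Alarc\'on and L\'opez \cite{AL}, extending work of \v Cerne and Forstneri\v c \cite{CF}, found an embeddable complex structure on every open orientable surface.

If the target $Y$ is not contractible, we may ask for an embedding in a given homotopy class. Following Ritter \cite{R1}, we say that the \emph{strong Oka principle} holds for maps $X\to Y$ if every continuous map $X\to Y$ is homotopic to a proper holomorphic embedding. The name refers to the Oka principle of Gromov \cite{G}, which provides a holomorphic map in each class. The strong principle holds for all open Riemann surfaces $X$ when $Y$ is a Stein manifold of dimension at least three with the density or volume density property \cite{AFRW}. In dimension two, double points cannot be removed by perturbation, and the best results known to us are the following.

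Ritter \cite{R1} proved the principle for $Y=\CC\times\CC^*$ when $X$ is a \emph{circular domain}, meaning the unit disc with finitely many disjoint closed discs of positive radius removed. L\'arusson and Ritter \cite{LR} allowed finitely many punctures. They obtained proper immersions in all classes and embeddings in many, which gives the principle for certain punctured domains. All these surfaces are planar and finitely connected. For arbitrary $X$, and for either of the targets $\CC\times\CC^*$ and $\CC^*\times\CC^*$, Ritter \cite{R2} proved a \emph{soft} principle, in which the complex structure on $X$ is deformed in a way that depends on the given map. The Forstneri\v c--Wold theorem for $\CC^*\times\CC^*$ in the same paper keeps the complex structure, but it must be supplied with an embedding of the bordered surface in the desired class.

In this paper the complex structure is fixed before the map is given. We work with what we call \emph{layered} surfaces (Definition~\ref{def:layered}). Roughly, these are bordered surfaces spread over the plane whose sheets overlap only on disjoint discs, like roads at an overpass. Our results (Theorems~\ref{thm:layered}, \ref{thm:torusTarget} and \ref{thm:genusOne}, and Proposition~\ref{prop:planar}) give the following.

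\begin{ntheorem}
Every continuous map $X\to Y$ is homotopic to a proper holomorphic embedding in each of the following cases.
\begin{enumerate}
\item[(a)] $Y=\CC\times\CC^*$, and $X$ is any smoothly bounded domain in $\CC$, bounded or not, of finite or infinite connectivity. More generally, $X$ may be the interior of any layered surface.
\item[(b)] $Y=\CC^*\times\CC^*$, and $X$ is a circular domain. More generally, $X$ may be the interior of any compact layered surface.
\item[(c)] $Y=\CC\times\CC^*$, and $X$ is the interior of any compact bordered Riemann surface of genus one with connected boundary.
\end{enumerate}
\end{ntheorem}

Part (a) contains the main theorem of \cite{R1}. It applies, for instance, to the plane with a locally finite family of disjoint closed discs removed, with an arbitrary winding number prescribed at each of the infinitely many holes. Layered surfaces exist in every topological type (Proposition~\ref{prop:topology}), so we can reverse the order of the quantifiers in the soft principle.

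\begin{ncorollary}
Every connected open orientable surface has a complex structure for which every homotopy class of maps into $\CC\times\CC^*$ contains a proper holomorphic embedding. If the surface has finite topological type, the structure can be chosen so that the same is true of maps into $\CC^*\times\CC^*$.
\end{ncorollary}

We do not settle the question, raised in \cite{LR}, of whether the principle holds for all finitely connected planar domains with punctures.

Section~\ref{sec:Wold} gives a Wold embedding theorem for surfaces with infinitely many boundary curves. Section~\ref{sec:layered} deduces (a) from it. Parts (b) and (c) are proved in Section~\ref{sec:Serre}. Both use the observation behind a well-known example of Serre \cite[Ch.~VI, \S3]{H}, that $\CC^*\times\CC^*$ is a principal $\CC$-bundle over any elliptic curve. An appendix constructs layered surfaces of prescribed topology.

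\section{A Wold embedding theorem for infinitely many boundary curves}
\label{sec:Wold}

\noindent By a \emph{bordered Riemann surface} $\overline X$ we mean a connected closed subset of an open Riemann surface $R$ that is a smooth two-dimensional submanifold with boundary. Its boundary $\partial\overline X$ is a locally finite union of circles and lines, and its interior is denoted by $X$. A \emph{smoothly bounded domain in $\CC$} is such an interior with $R=\CC$. Replacing $R$ by a collar neighbourhood of $\overline X$, we may assume that $X\hookrightarrow R$ is a homotopy equivalence. An \emph{embedding} of $\overline X$ is a smooth embedding that is holomorphic on $X$. Properness will always be mentioned explicitly.

In this section $Y$ is $\CC\times\CC^*$ or $\CC^*\times\CC^*$, with coordinates $(z,w)$ and the distance $d$ of a complete Riemannian metric. The homotopy class of a map from a surface into $Y$ is determined by the winding numbers of its $\CC^*$-valued components along loops. We write $\Delta_s=\{z\in\CC:|z|<s\}$.

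The next definition isolates what Wold's method needs from the boundary.

\begin{definition}
A closed set $\Gamma\subset Y$ has the \emph{escape property} if the following holds. For every $\OO(Y)$-convex compact set $K$ disjoint from $\Gamma$, every compact set $H\subset Y$ and every $\epsilon>0$, there is $\psi\in\Aut(Y)$, homotopic to the identity, such that $d(\psi,\id)<\epsilon$ on $K$ and $\psi(\Gamma)\cap H=\varnothing$.
\end{definition}

If $\Gamma$ has the escape property and $\theta\in\Aut(Y)$, then so does $\theta(\Gamma)$, as we see by conjugating $\psi$ by $\theta$.

\begin{theorem}
\label{thm:Wold}
Let $\overline Z$ be a bordered Riemann surface all of whose boundary components, possibly infinitely many, are non-compact. Let $F:\overline Z\to Y$ be a proper embedding such that $F(\partial\overline Z)$ has the escape property. Then $F|_Z$ is homotopic to a proper holomorphic embedding $Z\to Y$.
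\end{theorem}

For finitely many boundary curves with the so-called nice projection property, this is \cite[Thm.~1 and Lemma~6]{R1}, and we follow the same scheme. The escape property for such curves is the main lemma of Wold's method. We record the special case that we need in Section~\ref{sec:layered}.

\begin{lemma}
\label{lem:finite}
Let $\Gamma_0\subset\CC\times\CC^*$ be a union of finitely many disjoint, smoothly embedded copies of the real line. Suppose that each end has a parametrisation $(z(t),h(t)/t)$, $0<t\le t_0$, where $z$ and $h$ are smooth on $[0,t_0]$ and $h(0)\ne0$. If the arguments of the numbers $h(0)$ belonging to different ends are distinct modulo $2\pi$, then $\Gamma_0$ has the escape property.
\end{lemma}

\begin{proof}
Far out on each end, $|w|$ increases strictly to $\infty$ and $\arg w$ tends to $\arg h(0)$. Hence $|w|$ is bounded below on $\Gamma_0$. For large $r$, the coordinate $w$ maps $\Gamma_0\cap\{|w|\ge r\}$ injectively onto a union of disjoint arcs, each meeting every circle $|w|=\rho\ge r$ once. Thus $\Gamma_0$ has the $\CC^*$-nice projection property of \cite[Def.~2]{LR}. By \cite[Lemma~3]{LR}, a variant of \cite[Lemma~4]{R1}, such sets have the escape property.
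\end{proof}

We also need a convexity lemma, due to Wold in the case of finitely many boundary curves (see \cite[Lemma~5]{R1}). We identify $\overline Z$ with its image under $F$ and put $\Gamma=\partial\overline Z$.

\begin{lemma}
\label{lem:hull}
Let $K\subset Y\setminus\Gamma$ be compact and $\OO(Y)$-convex. Then every compact set $C\subset Z$ lies in a compact set $L\subset Z$ such that $K\cup L$ is $\OO(Y)$-convex.
\end{lemma}

\begin{proof}
The set $K\cap Z=K\cap\overline Z$ is compact. Choose a smoothly bounded compact set $L\subset Z$ whose interior contains $C\cup(K\cap Z)$, and such that no component of $Z\setminus L$ is relatively compact in $Z$. Then no component $U$ of $Z\setminus L$ is relatively compact in $Y$. Indeed, if $\overline U$ meets a component of $\Gamma$, then it contains that component, which is closed and non-compact.

Let $\widehat K_1$ be the $\OO(Y)$-convex hull of $K_1=K\cup\partial L$. It is compact and contains $L$. Regarding $Y$ as a closed submanifold of an affine space, we apply Stolzenberg's theorem \cite{S}: the set $V=\widehat K_1\setminus K_1$ is empty or a purely one-dimensional analytic subset of $Y\setminus K_1$. It contains no non-empty open subset of a component $U$ of $Z\setminus L$, since by the identity theorem it would then contain $U$. Let $W$ be the union of the irreducible components of $V$ not contained in $L$. As $L\setminus K_1$ is itself analytic in $Y\setminus K_1$, the set $W$ contains no non-empty open subset of $Z$. We must show that $W$ is empty.

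Take a point of $\partial L$, and a neighbourhood $O\subset Y\setminus(K\cup\Gamma)$ of it in which $Z\cap O$ is a connected closed curve. The set $(W\cap O)\setminus Z$ is analytic in $O\setminus Z$, and its closure is analytic at every point of $(Z\cap O)\setminus\partial L$. By the theorem of Thullen, Remmert and Stein \cite{RS}, a purely one-dimensional analytic set in the complement of an irreducible curve extends across all of the curve if it extends across one point. Hence $\overline W\cap O$ is analytic in $O$.

It follows that $\overline W\setminus K$ is a relatively compact subset of $Y$ which is analytic of pure dimension one in $Y\setminus K$. Since $Y$ contains no compact curves, the maximum principle places it in the hull of $K$, which is $K$. So it is empty, and $\widehat K_1=K\cup L$.
\end{proof}

The limit will be taken using the following result of Forstneri\v c \cite[Prop.~5.1]{F}, in the form given in \cite[Prop.~1]{R1}.

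\begin{proposition}
\label{prop:pushout}
Let $K_0\subset K_1\subset\cdots$ be compact sets exhausting $Y$, and let $0<\epsilon_n<d(K_{n-1},Y\setminus K_n)$ with $\sum\epsilon_n<\infty$. Let $\Psi_n\in\Aut(Y)$ satisfy $d(\Psi_n,\id)<\epsilon_n$ on $K_n$, and put $\Phi_n=\Psi_n\circ\cdots\circ\Psi_1$. Then $\Phi_n$ converges locally uniformly on the open set $\Omega=\bigcup_n\Phi_n^{-1}(K_n)$ to a biholomorphism $\Phi:\Omega\to Y$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:Wold}]
Choose $K_n$ and $\epsilon_n$ as in Proposition~\ref{prop:pushout}, with each $K_n$ being $\OO(Y)$-convex, and let $C_1\subset C_2\subset\cdots$ be a compact exhaustion of $Z$. After one application of the escape property we may assume that $\Gamma\cap K_1=\varnothing$. Put $\Phi_0=\id$.

Suppose that $\Phi_{n-1}(\Gamma)\cap K_n=\varnothing$. Lemma~\ref{lem:hull} gives a compact set $L_n$ with $\Phi_{n-1}(C_n)\subset L_n\subset\Phi_{n-1}(Z)$ such that $K_n\cup L_n$ is $\OO(Y)$-convex. This set misses $\Phi_{n-1}(\Gamma)$, which has the escape property. So there is $\Psi_n\in\Aut(Y)$, homotopic to the identity, such that
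\[
d(\Psi_n,\id)<\epsilon_n\ \text{ on } K_n\cup L_n,\qquad \Phi_n(\Gamma)\cap K_{n+1}=\varnothing,
\]
where $\Phi_n=\Psi_n\circ\Phi_{n-1}$. This completes the induction.

Let $\Phi:\Omega\to Y$ be the resulting biholomorphism. Clearly $\Gamma\cap\Omega=\varnothing$. For $x\in Z$ the sequence $\Phi_n(x)$ is Cauchy, so $\Phi_n(x)\in K_n$ for large $n$ and $x\in\Omega$. Hence $Z=\overline Z\cap\Omega$ is closed in $\Omega$, and $\Phi|_Z$ is a proper embedding. Each $\Phi_n$ is homotopic to the identity, and $\Phi_n\to\Phi$ uniformly on every loop in $Z$. Therefore $\Phi|_Z$ has the same winding numbers as the inclusion.
\end{proof}

\section{A strong Oka principle for layered surfaces}
\label{sec:layered}

\noindent Throughout this section $Y=\CC\times\CC^*$.

\begin{definition}
\label{def:layered}
A bordered Riemann surface $\overline X\subset R$ is \emph{layered} if, after shrinking $R$, there is a function $\xi\in\OO(R)$ without critical points such that $\xi|_{\overline X}$ is proper and the following conditions hold.
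\begin{enumerate}
\item[(L1)] There is a locally finite, possibly empty, family of disjoint closed topological discs $D_1,D_2,\ldots\subset\overline X$, none containing a whole circle of $\partial\overline X$, such that $\xi$ is injective on each $D_\nu$, and any two distinct points of $\overline X$ with the same image under $\xi$ lie in $\bigcup D_\nu$.
\item[(L2)] Every compact subset of $\CC$ lies in a compact set $Q$ for which there are a closed set $B\subset\CC\setminus Q$ and smooth arcs $\alpha_1,\dots,\alpha_m:[0,1]\to\partial\overline X$, $m\ge0$, on non-compact boundary components, with these properties.
\begin{enumerate}
\item[(i)] The curves $\lambda_j=\xi\circ\alpha_j$ are disjoint simple arcs. Each starts in $Q$, ends in $B$, and otherwise misses $Q\cup B$.
\item[(ii)] The rest of $\partial\overline X$ is mapped by $\xi$ into $Q\cup B$.
\item[(iii)] The complement of $T=Q\cup B\cup\bigcup_j\lambda_j([0,1])$ has no bounded components.
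\end{enumerate}
\end{enumerate}
\end{definition}

If $\overline X$ is compact, then (L2) is automatic: take $Q$ to be a large disc, $B=\varnothing$ and $m=0$.

The main result of this section also allows some punctures. Taking $P=\varnothing$ gives the second assertion in part (a) of the Main Theorem.

\begin{theorem}
\label{thm:layered}
Let $\overline X$ be a layered surface, and let $P$ be a closed discrete subset of $\overline X$ contained in $X\setminus\bigcup D_\nu$. Let $f:X\setminus P\to\CC\times\CC^*$ be a continuous map with non-zero winding number about each point of $P$. Then $f$ is homotopic to a proper holomorphic embedding.
\end{theorem}

We first embed the surface as a graph over $\xi$, with a pole on each boundary circle. This device for making the boundary curves non-compact is used for finitely connected domains in \cite{LR}. We need a standard form of Runge's theorem.

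\begin{lemma}
\label{lem:Runge}
Let $(E_l)$ be a locally finite family of disjoint closed discs and points in an open Riemann surface $R$. Given functions $g_l$ holomorphic near $E_l$ and numbers $\epsilon_l>0$, there is $g\in\OO(R)$ with $|g-g_l|<\epsilon_l$ on $E_l$ for every $l$.
\end{lemma}

\begin{proof}
Given a compact set, add the sets $E_l$ that meet it, and then add the relatively compact components of the complement. This produces an exhaustion of $R$ by Runge compact sets $R_n$, each of which contains or misses each $E_l$. The union of $R_n$ with the finitely many $E_l\subset R_{n+1}\setminus R_n$ is again Runge. Apply Runge's theorem to these unions in turn, with sufficiently small summable errors.
\end{proof}

By (L1), on each boundary circle we can choose a point $a_k$ outside $\bigcup D_\nu$. Let $A$ be the closed discrete set of these points. Let $x_k(t)$ be a smooth regular parametrisation of $\partial\overline X$ near $a_k$, with $x_k(0)=a_k$. Write $f=(f_1,f_2)$.

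\begin{lemma}
\label{lem:graph}
There is a meromorphic function $q$ on $R$ with these properties.
\begin{enumerate}
\item[(1)] Its zeros and poles are exactly the points of $P\cup A$, and the points of $A$ are simple poles.
\item[(2)] The map $q:X\setminus P\to\CC^*$ is homotopic to $f_2$.
\item[(3)] $\bigl|\log|q|-\nu\bigr|<1/2$ on $D_\nu$ for every $\nu$.
\item[(4)] The numbers $c_k=\lim_{t\to0}t\,q(x_k(t))$ have distinct arguments in $(0,\pi/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Weierstrass theorem there is a meromorphic function $q_0$ satisfying (1) whose order at each point of $P$ is the winding number of $f_2$ there. Then $f_2/q_0$ has winding number zero about each point of $P$, so it is homotopic to the restriction of a continuous map $R\to\CC^*$. By the Oka principle this map may be taken to be a holomorphic function $q_1$. For every $g\in\OO(R)$, the function $q=q_0q_1e^g$ satisfies (1) and (2).

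Near $D_\nu$ the function $q_0q_1$ has a holomorphic logarithm. By Lemma~\ref{lem:Runge}, we can make $g$ approximate $\nu-\log(q_0q_1)$ on $D_\nu$, which gives (3). At the same time we can make $g(a_k)$ so close to a suitable value that $\arg c_k$ lies in the $k$-th member of a given sequence of disjoint open subintervals of $(0,\pi/2)$.
\end{proof}

Put $\overline Z=\overline X\setminus(P\cup A)$ and $F=(\xi,q):\overline Z\to Y$. The map $F$ is an immersion because $\xi$ is, and it is injective by (L1) and (3). It is proper, because $\xi|_{\overline X}$ is proper and $q$ tends to $0$ or $\infty$ at each point of $P\cup A$. All boundary components of $\overline Z$ are non-compact.

The next lemma is the main step. There may be infinitely many boundary curves, and $q$ may be arbitrarily wild along them. We replace the nearby ones by a finite system of auxiliary curves and apply Lemma~\ref{lem:finite} to that system. A shear then moves the true boundary close to the auxiliary curves or far away. Shears were used to control distant boundary curves in $\CC^2$ by Wold \cite{W1}; see also Majcen \cite{M}.

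\begin{lemma}
\label{lem:escape}
The set $\Gamma=F(\partial\overline Z)$ has the escape property.
\end{lemma}

\begin{proof}
Let $K$, $H$ and $\epsilon$ be given. Choose $Q$, $B$ and $\alpha_j$ as in (L2), with $K\subset Q\times\CC^*$.

\smallskip
\emph{The auxiliary curves.} The set $N=\partial\overline X\setminus\xi^{-1}(B)$ is open in $\partial\overline X$. It is the union of the compact set $\partial\overline X\cap\xi^{-1}(Q)$ and the arcs $\alpha_j([0,1))$. So it consists of finitely many boundary circles and finitely many open intervals, and each end of an interval is the terminal part of some $\alpha_j$. The intervals lie on non-compact boundary components, where $q$ has neither zeros nor poles.

Choose unimodular numbers $b_1,\dots,b_m$ with distinct arguments in $(\pi/2,\pi)$. Cutting off a logarithm, we find smooth functions $\tau_j:[0,1)\to\CC$ such that
\[
\tau_j(t)=0\ \text{ for $t$ near }0,\qquad q(\alpha_j(t))\,e^{\tau_j(t)}=\frac{b_j}{1-t}\ \text{ for $t$ near }1.
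\]
Note that $\re\tau_j(t)\to+\infty$ as $t\to1$. Let $\Gamma_0$ be obtained from $F(N\setminus A)$ by replacing each arc $F(\alpha_j([0,1)))$ with
\[
t\mapsto\bigl(\lambda_j(t),\,q(\alpha_j(t))\,e^{\tau_j(t)}\bigr),\qquad 0\le t<1.
\]
By (i) and (ii), only one point of $\partial\overline X$ lies over $\lambda_j(t)$ when $0<t<1$. Hence $\Gamma_0$ is a finite union of disjoint, properly and smoothly embedded lines. Its ends have the form required in Lemma~\ref{lem:finite}. The values $h(0)$ are the $b_j$ and finitely many pairs $\pm c_k$, and their arguments are distinct. Since $\Gamma_0$ and $\Gamma$ agree over $Q$, we have $\Gamma_0\cap K=\varnothing$.

Take an $\OO(Y)$-convex compact neighbourhood $K'$ of $K$ that misses $\Gamma_0$. Lemma~\ref{lem:finite} gives $\psi_0\in\Aut(Y)$, homotopic to the identity, such that $d(\psi_0,\id)<\epsilon/2$ on $K'$ and $\Gamma_0$ misses the compact set $H'=\psi_0^{-1}(H)$. (If $\Gamma_0$ is empty, take $\psi_0=\id$.)

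\smallskip
\emph{The shear.} Choose $s$ so large that $H'\subset\Delta_s\times\Delta_s$, and that $\Delta_s$ contains $Q$ and the arcs $\lambda_j$. The set
\[
G=\Gamma_0\cup\{(z,w)\in Y:|w|\ge s\}
\]
is closed and misses $H'$. On the compact set $\partial\overline X\cap\xi^{-1}(\overline\Delta_s)$ the function $q$ has no zeros, so there is a real constant $C$ with $|q|e^C\ge s$ on this set. Choose $t_j<1$ with $\re\tau_j(t_j)\ge C$.

Define a continuous function $g:T\to\CC$ as follows. Let $g=0$ on $Q$ and $g=C$ on $B$. Let $g(\lambda_j(t))=\tau_j(t)$ for $t\le t_j$, and let $g(\lambda_j(t))$ pass linearly from $\tau_j(t_j)$ to $C$ for $t_j\le t\le1$. Then
\begin{equation}
\label{eq:shear}
(z,we^{g(z)})\in G\qquad\text{whenever }(z,w)\in\Gamma,\ |z|\le s.
\end{equation}
Indeed, if $z\in Q$, or if $z=\lambda_j(t)$ with $t\le t_j$, then this point lies on $\Gamma_0$. In all other cases $\re g(z)\ge C$.

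Since $H'$ is compact, there is $\eta>0$ such that $(z,we^\mu)\notin H'$ whenever $(z,w)\in G$ and $|\mu|<\eta$. By (iii), the compact set $T\cap\overline\Delta_s$ has connected complement, and $g$ is locally constant on its interior. Mergelyan's theorem gives a polynomial $p$ with $|p-g|<\eta$ on $T\cap\overline\Delta_s$. Put
\[
\sigma(z,w)=(z,we^{p(z)}).
\]
By \eqref{eq:shear}, $\sigma$ maps $\Gamma\cap\{|z|\le s\}$ into $Y\setminus H'$. It does the same to the rest of $\Gamma$, because it preserves $z$. As $g=0$ on $Q$, for small $\eta$ we also have $\sigma(K)\subset K'$ and $d(\sigma,\id)<\epsilon/2$ on $K$. Finally, $\sigma$ is homotopic to the identity. Hence $\psi=\psi_0\circ\sigma$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
The interior of $\overline Z$ is $X\setminus P$, and the restriction of $F$ to it is homotopic to $f$ by Lemma~\ref{lem:graph}(2). By Lemma~\ref{lem:escape}, Theorem~\ref{thm:Wold} applies to $F$.
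\end{proof}

The next result completes the proof of part (a) of the Main Theorem.

\begin{proposition}
\label{prop:planar}
The closure of a smoothly bounded domain $X\subset\CC$ is layered.
\end{proposition}

\begin{proof}
Let $\xi$ be the inclusion, so that (L1) holds with no discs. To check (L2) we may assume that $X$ is unbounded. Then each boundary circle bounds a closed disc disjoint from $X$, which we call a hole. The holes and the boundary lines form a locally finite family of disjoint sets.

Given $r$, let $Q_0$ be the union of $\overline\Delta_r$, the holes that meet $\overline\Delta_r$, and, for each boundary line that meets $\overline\Delta_r$, a compact subarc containing the intersection. Let $Q$ be the union of $Q_0$ and the bounded components of its complement. Every hole lies in $Q$ or misses it. What remains of the boundary lines consists of whole lines that miss $Q$, and finitely many rays that meet $Q$ only at their initial points. Let the $\alpha_j$ be initial segments of these rays. Let $B$ be the union of the closed remainders of the rays with the lines and holes that miss $Q$. Then (i) and (ii) hold.

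A bounded component of $\CC\setminus T$ would also be a component of the complement of a set obtained from $Q$ by adding finitely many disjoint compact arcs and discs, each meeting $Q$ in at most one point. Such a set has connected complement, by Janiszewski's theorem. This proves (iii).
\end{proof}

\section{The target $\CC^*\times\CC^*$ and surfaces of genus one}
\label{sec:Serre}

\noindent For compact bordered surfaces, properness is supplied by Ritter's versions of the Forstneri\v c--Wold theorem.

\begin{theorem}[Ritter]
\label{thm:FW}
Let $\overline X$ be a compact bordered Riemann surface, and let $Y$ be $\CC\times\CC^*$ or $\CC^*\times\CC^*$. If $F:\overline X\to Y$ is an embedding, then $F|_X$ is homotopic to a proper holomorphic embedding $X\to Y$.
\end{theorem}

See \cite[Thm.~4]{R1} for the first target and \cite[\S2]{R2} for the second. In both cases $F$ is deformed to a proper embedding of $\overline X$ with one point removed from each boundary circle, whose boundary has the escape property, so that Theorem~\ref{thm:Wold} applies. It remains to find an embedding of $\overline X$ in each homotopy class.

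\begin{theorem}
\label{thm:torusTarget}
Let $\overline X$ be a compact layered surface. Then every continuous map $f:X\to\CC^*\times\CC^*$ is homotopic to a proper holomorphic embedding.
\end{theorem}

A circular domain is usually not a graph over either factor of $\CC^*\times\CC^*$ in a given class. Instead we move each point $x$ for a time proportional to $\xi(x)$ along a one-parameter subgroup whose quotient is an elliptic curve.

\begin{proof}
Let $E=\CC/2\pi\ZZ[i]$, and define maps $\chi:\CC^*\times\CC^*\to E$ and $\ell:\CC^*\times\CC^*\to\CC$ by
\[
\chi(z,w)=[\log z-i\log w],\qquad \ell(z,w)=\log|z|+i\log|w|.
\]
By the Oka principle there is a holomorphic map $q=(q_1,q_2):R\to\CC^*\times\CC^*$ whose restriction to $X$ is homotopic to $f$. There are only finitely many discs $D_\nu$. Multiplying $q_1$ and $q_2$ by exponentials, as in Lemma~\ref{lem:graph}, we can make $q$ as close as we like on $D_\nu$ to the constant $(e^{\theta_\nu},1)$, where the $\theta_\nu\in(0,2\pi)$ are distinct. So we may assume that the sets $\chi(q(D_\nu))$ are pairwise disjoint.

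For $n\ge1$ put
\[
F_n=\bigl(q_1e^{n\xi},\,q_2e^{-in\xi}\bigr).
\]
Then $F_n$ is homotopic to $q$, and
\begin{equation}
\label{eq:dominate}
\chi\circ F_n=\chi\circ q,\qquad \tfrac1n\,\ell\circ F_n=\xi+\tfrac1n\,\ell\circ q.
\end{equation}
The last map tends to $\xi$ in the $\mathscr C^1$ topology near $\overline X$. Hence $F_n$ is an immersion of $\overline X$ for large $n$, and each point of $\overline X$ has a fixed neighbourhood on which $F_n$ is injective for all large $n$.

Suppose that for infinitely many $n$ there are points $x_n\ne y_n$ in $\overline X$ with $F_n(x_n)=F_n(y_n)$. Passing to a subsequence, let $x_n\to x$ and $y_n\to y$. By the local injectivity just noted, $x\ne y$. By \eqref{eq:dominate}, $\xi(x)=\xi(y)$ and $\chi(q(x))=\chi(q(y))$. The first equation and (L1) place $x$ and $y$ in different discs $D_\nu$, which contradicts the second equation. So $F_n$ embeds $\overline X$ for large $n$, and Theorem~\ref{thm:FW} applies.
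\end{proof}

For a circular domain whose holes have centres $p_j$, the embedding of $\overline X$ with winding numbers $(k_j,l_j)$ is simply
\[
x\mapsto\Bigl(e^{nx}\prod_j(x-p_j)^{k_j},\ e^{-inx}\prod_j(x-p_j)^{l_j}\Bigr),\qquad n\text{ large}.
\]

Our last theorem makes no assumption on the conformal structure.

\begin{theorem}
\label{thm:genusOne}
Let $\overline X$ be a compact bordered Riemann surface of genus one. Let $f:X\to\CC\times\CC^*$ be a continuous map with winding number zero along each loop parallel to a boundary circle. Then $f$ is homotopic to a proper holomorphic embedding. If $\partial\overline X$ is connected, the hypothesis holds for every $f$.
\end{theorem}

\begin{proof}
The last assertion holds because a connected boundary is homologous to zero. By sewing discs to the boundary circles, we may regard $\overline X$ as a subset of $(\CC/\Lambda)\setminus\{0\}$ for some lattice $\Lambda$. By hypothesis, the winding numbers of $f$ factor through a homomorphism $H_1(\CC/\Lambda,\ZZ)=\Lambda\to\ZZ$. Choose a basis $\omega_1,\omega_2$ of $\Lambda$, with $\im(\omega_2/\omega_1)>0$, such that this homomorphism sends $\omega_1$ to $0$. Let $k$ be the image of $\omega_2$.

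Let $\zeta$ be the Weierstrass zeta function of $\Lambda$. Then $\zeta(x+\omega_j)=\zeta(x)+\eta_j$, and Legendre's relation reads $\eta_1\omega_2-\eta_2\omega_1=2\pi i$. Put
\[
u_j(x)=\eta_jx-\omega_j\zeta(x),\qquad j=1,2.
\]
Under translation by $\omega_1$ and by $\omega_2$, the pair $(u_1,u_2)$ changes by $(0,-2\pi i)$ and by $(2\pi i,0)$, respectively. So $v_j=e^{u_j}$ is a nowhere vanishing holomorphic function on $(\CC/\Lambda)\setminus\{0\}$, and $v_1$ has winding numbers $0$ and $1$ along $\omega_1$ and $\omega_2$. Since $\omega_2u_1-\omega_1u_2=2\pi i\,x$, we have
\[
x\equiv\frac{\omega_2\log v_1-\omega_1\log v_2}{2\pi i}\pmod\Lambda.
\]
Thus $(v_1,v_2)$ has a holomorphic left inverse, and so embeds $\overline X$.

Choose $\epsilon>0$ with $\epsilon|v_2|<\pi$ on $\overline X$. The map $(z,w)\mapsto(z,z^ke^{\epsilon w})$ is an injective immersion of $\CC^*\times\Delta_{\pi/\epsilon}$. Hence
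\[
F=\bigl(v_1,\ v_1^k\,e^{\epsilon v_2}\bigr):\overline X\to\CC\times\CC^*
\]
is an embedding. It has the same winding numbers as $f$, and Theorem~\ref{thm:FW} applies.
\end{proof}

This completes the proof of the Main Theorem. The Corollary follows from parts (a) and (b) together with Proposition~\ref{prop:topology} below.

The condition on the punctures in Theorem~\ref{thm:layered} is what makes the graph $F$ proper there, and we do not know how to remove it. In particular, our methods do not decide whether there is a null-homotopic proper embedding $\CC^*\to\CC\times\CC^*$, the test case proposed in \cite{LR}. Nor do they cover planar domains whose holes accumulate along a whole boundary circle.

\appendix
\section*{Appendix: Layered surfaces of every topological type}

\begin{proposition}
\label{prop:topology}
Every connected open orientable smooth surface $S$ is diffeomorphic to the interior of a layered surface. If $S$ has finite topological type, the layered surface can be taken to be compact.
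\end{proposition}

\begin{proof}
Take a canonical exhaustion of $S$ \cite[Ch.~I]{AS} and refine it by cutting along separating curves. This gives compact connected subsurfaces $S_0\Subset S_1\Subset\cdots$ exhausting $S$, with the following properties. The surface $S_0$ is a disc. Each component of $\overline{S_{n+1}\setminus S_n}$ is attached to exactly one boundary circle of $S_n$. All these components are annuli, with at most one exception for each $n$, which is a pair of pants or a torus with two holes.

We construct compact surfaces with corners $M_0\subset M_1\subset\cdots$, with $M_n$ homeomorphic to $S_n$, together with compatible orientation-preserving immersions $\xi:M_n\to\{\re z\le n\}$. The part of $M_n$ over the line $\re z=n$ will consist of one arc on each boundary circle of $M_n$. We call these arcs gates. Their images will be disjoint vertical segments. Let $M_0$ be a convex region with gate $[-i,i]$, whose boundary continues smoothly into the lines $\im z=\pm1$.

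To pass from $M_n$ to $M_{n+1}$, first extend each gate by a horizontal ribbon over $n\le\re z\le n+1$. Suppose that an exceptional component is attached to one of the boundary circles of $S_n$. Choose a closed rectangle $B_n\subset\{n+\frac13\le\re z\le n+\frac23\}$ standing on the upper edge of the corresponding ribbon, and so low that it meets no other ribbon. (If there is no exceptional component, let $B_n=\varnothing$.) There are two cases.
\begin{itemize}
\item For a torus with two holes, attach to the upper edge two thin arches over $B_n$ with interlaced feet. Let their images cross once, the arches lying on different sheets there. This adds a handle and leaves the number of boundary circles unchanged.
\item For a pair of pants, attach one thin arch over $B_n$. This creates a new boundary circle beneath the arch. Attach a thin strip to the upper edge of the ribbon between the feet of the arch. Let it run upwards, cross the arch on a different sheet, turn right, and leave $B_n$ through its right side. It then continues horizontally to a new gate over $\re z=n+1$.
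\end{itemize}
In both cases, round off the corners over $B_n$, and arrange that the two sheets overlap exactly over a small closed rectangle. Each boundary circle of $M_{n+1}$ again contains exactly one gate.

Let $\overline X=\bigcup M_n$. Widen it slightly to an open surface $R$, and pull back the complex structure of $\CC$ by $\xi$. Removing suitable thin collars from the $M_n$ gives an exhaustion of $X$ whose successive layers have the same topological types, and are attached in the same way, as those of $S$. By the classification of compact surfaces, $X$ is diffeomorphic to $S$.

The function $\xi$ is proper on $\overline X$, and (L1) holds with the sheets over the crossing rectangles as the discs $D_\nu$. No component of $\partial\overline X$ is compact, because every boundary circle of every $M_n$ contains a gate. For (L2), let $Q$ be a large closed rectangle containing $\xi(M_n)$, with its right side on the line $\re z=n$. Let the $\alpha_j$ be the edges of the ribbons over $n\le\re z\le n+\frac14$, and put
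\[
B=\bigl(\xi(\partial\overline X)\cap\{\re z\ge n+\tfrac14\}\bigr)\cup\bigcup_{k\ge n}B_k.
\]
Then (i) and (ii) hold. For each integer $k>n$, the set $T\cap\{\re z\le k\}$ is built from $Q$ by successively attaching horizontal segments at one endpoint and rectangles along one side. It is therefore a contractible compact polyhedron, and its complement is connected. This gives (iii), so $\overline X$ is layered.

If $S$ has finite type, there are only finitely many exceptional components. For large $n$, the surface $M_n$ with its corners rounded is then a compact layered surface whose interior is diffeomorphic to $S$.
\end{proof}

\end{document}
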